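\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,booktabs}
\usepackage[a4paper,top=3cm,left=2.8cm,right=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,linktocpage=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\shE}{\mathscr{E}}
\newcommand{\shF}{\mathscr{F}}
\newcommand{\shH}{\mathscr{H}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\shN}{\mathscr{N}}
\newcommand{\shU}{\mathscr{U}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sp}{\operatorname{Sp}}
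\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\bX}{\bar{X}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\quadand}{\quad\text{and}\quad}

\begin{document}

\title[Deligne--Lusztig surfaces]
{The Deligne--Lusztig K3 surface and its twisted companions: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\"ortz and Schr\"oer proved that a compactified Deligne--Lusztig surface for
$\Sp_4$ over $\FF_2$ is the supersingular K3 surface of Artin invariant one with
Weierstra\ss{} equation $y^2=x^3+t^5+t^7$. We give a short proof, over the prime
field. Adjunction on the flag variety makes the dualizing sheaf trivial, and three
substitutions turn the defining determinant into the Weierstra\ss{} equation.
We also deduce their descriptions of the ruled surfaces of types ${}^2A_2$,
${}^2C_2$ and ${}^2G_2$ from a single application of the Residue Theorem.
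\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $G$ be a reductive group in characteristic $p>0$, with an isogeny $\varphi$
some power of which is an iterate of the Frobenius map $F$. To each element $w$ of
the Weyl group, Deligne and Lusztig \cite{DL} attached a variety $X(w)$, and to each
reduced expression of $w$ a smooth compactification $\bX(w)$. Their motivation came
from representation theory. The geometry of these varieties was later studied by
J.\ Hansen \cite{Hansen92}, S.\ Hansen \cite{Hansen99} and Rodier \cite{Rodier},
among others.

Recently G\"ortz and Schr\"oer \cite{GS} examined the surfaces $\bX(w)$ whose
canonical divisor has non-positive coefficients along the boundary. The purpose of
this note is to give a simpler proof of their principal result
(\cite{GS}, Theorem 6.1):

\begin{maintheorem}\label{main:k3}
(See Thm.\ \ref{thm:k3})
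Let $G=\Sp_4$ over $k=\FF_2$, and $\varphi=F$. Then $\bX(s_2s_1)$ is
$k$-isomorphic to the minimal resolution of the Weierstra\ss{} fibration
$y^2=x^3+t^5+t^7$. It is a supersingular K3 surface, and its Artin invariant is
$\sigma=1$.
\end{maintheorem}

Over $k^\alg$ there is only one such K3 surface, and Dolgachev and Kond\=o
\cite{DK} gave many descriptions of it. Elkies and Sch\"utt \cite{ES} classified its
genus-one fibrations and linked them by explicit changes of variables. They also
exhibit non-isomorphic models over $\FF_2$, so the theorem says more than an
identification over $k^\alg$.

The proof in \cite{GS} identifies the dual graph of the boundary with the
Tutte--Coxeter graph, and extracts a genus-one fibration from it. The fibers are
determined with Artin's theorems on formal Brauer groups, Ogg's Formula, a computer
calculation of discriminant groups, and Ito's results on quasi-elliptic surfaces.
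The equation then comes from a study of quasi-discriminants and of rational double
points over non-closed fields.

Our proof needs none of these steps. A smooth projective surface with trivial
dualizing sheaf is determined by its function field, so it suffices to write down a
birational map. The function field of $\bX(s_2s_1)$ is given by the vanishing of a
$2\times2$-determinant, and three substitutions lead through the equations
\begin{align*}
(a^2+a)^2&=(b^2+b)(c^2+c),\\
z^2&=(b^2+b)(m^2+m)(b+m),\\
v^2&=t^3+u^3(t^2+t),\\
y^2&=x^3+t^5+t^7.
\end{align*}
The last surface has singularities $E_8$, $E_8$, $D_4$, and this gives the Picard
lattice. The first equation already occurs in \cite{GS}, Proposition 6.2, where it
serves to locate singular points. Passing between models by substitutions is in the
spirit of \cite{ES}. We found the function $t$ from the two fibers of type
$\mathrm{II}^*$ displayed in \cite{GS}, but the verification does not refer to them.

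The other main theorems of \cite{GS} describe ruled surfaces, and are proved there
case by case. They have a short common proof:

\begin{maintheorem}\label{main:twisted}
(See Thm.\ \ref{thm:twisted})
Consider the smallest isogenies of types ${}^2A_2$ and ${}^2C_2$ over $\FF_2$, and
of type ${}^2G_2$ over $\FF_3$. In the first two cases $\bX(s_1s_2)$ is the symmetric
square of the elliptic curve $E$ with three, respectively five, rational points. For
${}^2C_2$ the surface $\bX(s_2s_1)$ is its pullback under the Verschiebung of $E$.
For ${}^2G_2$ the surface $\bX(s_2s_1)$ is the projectivization of the non-split
extension of the tangent sheaf by the structure sheaf on the Ree curve.
\end{maintheorem}

Here the point is that a splitting would produce a connection on an invertible sheaf
whose degree, the number of $\varphi$-fixed flags, is prime to $p$. We use the known
descriptions of Deligne--Lusztig \emph{curves}, as does \cite{GS}. That paper also
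characterizes its surfaces abstractly by configurations of curves, and determines the
automorphisms and a distinguished section in the Suzuki case. We neither use nor
reprove these supplements.

Section \ref{sec:setup} fixes notation. Section \ref{sec:k3} contains the whole proof
of Theorem \ref{main:k3}. Section \ref{sec:twisted} is independent of it, and treats
Theorem \ref{main:twisted}.

\section{Deligne--Lusztig varieties in rank two}\label{sec:setup}

Let $G$ be a split simply-connected semisimple group of rank two over $k=\FF_p$, with
a split maximal torus contained in a Borel group $B$, both stable under $\varphi$. The
simple roots are numbered as in Bourbaki, so $\alpha_1$ is short in types $C_2$ and
$G_2$. The simple reflections $s_1,s_2$ give parabolic subgroups $P_i=B\cup Bs_iB$
and $\PP^1$-bundles $\pi_i\colon G/B\ra G/P_i$. Two flags have relative position
$\leq s_i$ exactly when their images under $\pi_i$ agree. Hence for
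$\{i,j\}=\{1,2\}$ the compactifications from \cite{DL}, Section 9 are the closed
subschemes
\begin{equation}\label{eq:definition}
\begin{aligned}
\bX(s_i)&=\{\beta\mid \pi_i(\beta)=\pi_i(\varphi\beta)\},\\
\bX(s_is_j)&=\{(\beta,\beta')\mid \pi_i(\beta)=\pi_i(\beta'),\
\pi_j(\beta')=\pi_j(\varphi\beta)\}
\end{aligned}
\end{equation}
of $G/B$ and $G/B\times G/B$. Following \cite{GS}, we regard them as schemes over the
prime field. We write $\PP(\shE)$ for the scheme of invertible quotients of a locally
free sheaf $\shE$.

\section{The untwisted case \texorpdfstring{$C_2$}{C2}}\label{sec:k3}

In this section $k=\FF_2$, $G=\Sp_4$, $\varphi=F$ and $X=\bX(s_2s_1)$.

\subsection{Statement of the structure result}

Consider the Weierstra\ss{} equation
\begin{equation}\label{eq:weierstrass}
y^2=x^3+t^5+t^7.
\end{equation}
The functions $t'=1/t$, $x'=x/t^4$, $y'=y/t^6$ satisfy the same equation. The
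resulting projective cubics over $k[t]$ and $k[t']$ therefore glue to a family
$f\colon Y\ra\PP^1$. Let $Z\ra Y$ be the minimal resolution of singularities. A K3
surface is \emph{supersingular} if its geometric Picard lattice has rank $b_2=22$,
and its \emph{Artin invariant} $\sigma$ is then defined by writing the discriminant
as $-p^{2\sigma}$.

\begin{theorem}\label{thm:k3}
The surfaces $X$ and $Z$ are isomorphic over $\FF_2$. They are supersingular K3
surfaces with $\sigma=1$.
\end{theorem}

This will follow in Section \ref{subsec:conclusion} from the next three propositions.

\subsection{Description by symplectic flags}

\begin{proposition}\label{prop:flags}
The scheme $X$ is a smooth, projective, geometrically connected surface with
$\omega_X\simeq\O_X$. Its function field is generated over $k$ by elements $a,b,c$
satisfying
\begin{equation}\label{eq:determinant}
(a^2+a)^2=(b^2+b)(c^2+c).
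\end{equation}
\end{proposition}

\begin{proof}
The variety $G/B$ parameterizes flags $L\subset U$, where $L$ is a line and $U$ is a
Lagrangian plane in the standard symplectic space $V=k^2\oplus k^2$. The projection
$\pi_1$ retains $U$, and $\pi_2$ retains $L$. If $(\beta,\beta')\in X$ and
$\beta=(L\subset U)$, then \eqref{eq:definition} forces $\beta'=(L\subset FU)$. Thus
$$
X=\{(L\subset U)\mid L\subset FU\}\subset G/B.
$$
Let $\shL\subset\shU$ be the tautological subbundles, and $\shH=\det\shU^\vee$. The
symplectic form identifies $(V\otimes\O)/\shU$ with $\shU^\vee$. So $X$ is the zero
scheme of the composite map $\shL\ra V\otimes\O\ra F^*\shU^\vee$, which is a section
of the rank-two sheaf $\shN=\shL^{-1}\otimes F^*\shU^\vee$.

\emph{Smoothness.} The big cell of the Lagrangian Grassmannian $Q=G/P_1$ consists of
the graphs of symmetric matrices
$M=\left(\begin{smallmatrix}b&a\\a&c\end{smallmatrix}\right)$. Its translates under
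$G(k)$, a group that preserves $X$, cover $Q$. Over the big cell, $L$ is spanned by a
vector $(\xi,M\xi)$, and $X\subset\AA^3\times\PP^1$ is given by
\begin{equation}\label{eq:chart}
\begin{pmatrix}b^2+b&a^2+a\\a^2+a&c^2+c\end{pmatrix}\xi=0.
\end{equation}
This is the pullback of the scheme $\{M\xi=0\}$, a line bundle over $\PP^1$, under
the \'etale map $M\mapsto F(M)+M$. Hence $X$ is smooth of pure dimension two.

\emph{Dualizing sheaf.} We have $\Omega^1_Q=\Sym^2\shU$, with determinant
$\shH^{-3}$. The relative cotangent sheaf of $\pi_1$ is
$\shL\otimes(\shU/\shL)^{-1}=\shL^2\otimes\shH$. Therefore
$$
\omega_{G/B}=\shL^{2}\otimes\shH^{-2}\quadand\det\shN=\shL^{-2}\otimes\shH^{2}.
$$
Since $X$ has codimension two, adjunction gives $\omega_X\simeq\O_X$.

\emph{Connectedness.} The image of $X$ in the threefold $Q$ is the locus where
$U\cap FU\neq0$. It is cut out by the determinant of $\shU\ra F^*\shU^\vee$, a
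section of the ample sheaf $\shH^3$, and so is geometrically connected
(\cite{Hartshorne}, Chapter III, Corollary 7.9). The fibers of $X$ over this image
are points or projective lines. Thus $X$ is geometrically connected, hence integral.

\emph{Function field.} Where $b^2+b$ is invertible, the first row of
\eqref{eq:chart} determines $\xi\in\PP^1$, and the second row becomes
\eqref{eq:determinant}. This describes a non-empty open set of $X$.
\end{proof}

\subsection{Three substitutions}

\begin{proposition}\label{prop:birational}
The surfaces $X$ and $Y$ are birational over $\FF_2$.
\end{proposition}

\begin{proof}
The field $K=k(X)=k(a,b,c)$ has transcendence degree two. So any two elements over
which it is algebraic are algebraically independent. This applies to $(b,c)$, and
then to the pairs $(b,m)$ and $(u,t)$ below, and justifies the divisions.

\emph{Step 1.} Put $m=b+a^2/c$, so that $a^2=(b+m)c$. Insert this in
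\eqref{eq:determinant} and cancel $c$. We get $(b^2+m^2)c+b+m=(b^2+b)(c+1)$, that is,
$$
(b+m^2)c=b^2+m.
$$
Here $b+m^2\neq0$, for otherwise $m=b^2$ and $b=b^4$. Hence $K=k(b,m,a)$, and
$$
a^2(b+m^2)^2=(b+m)(b+m^2)(b^2+m).
$$
Now $(b+m^2)(b^2+m)=(b^2+b)(m^2+m)+(b+m)^3$, since both sides expand to
$b^2m^2+b^3+m^3+bm$. With $z=a(b+m^2)+(b+m)^2$ we obtain $K=k(b,m,z)$ and
\begin{equation}\label{eq:lines}
z^2=(b^2+b)(m^2+m)(b+m).
\end{equation}

\emph{Step 2.} Put
$$
u=\frac{bm}{m+1},\qquad n=(b+1)m,\qquad t=un=\frac{(b^2+b)m^2}{m+1}.
$$
From $bm=um+u$ we get
$$
n=(u+1)m+u\quadand m(b+m)=m^2+um+u.
$$
In particular $k(b,m)=k(u,m)=k(u,n)=k(u,t)$. The same two formulas give
$$
n^2+(u^2+u)n+u=(u+1)^2m^2+u(u+1)^2m+(u^3+u)=(u+1)^2\,m(b+m).
$$
Multiply by $u^2t$ and use \eqref{eq:lines}:
$$
t^3+(u^3+u^2)t^2+u^3t=(u^2+u)^2\,tm(b+m)=\left(\frac{(u^2+u)mz}{m+1}\right)^2.
$$
With $v=ut+(u^2+u)mz/(m+1)$ we obtain $K=k(u,t,v)$ and
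$$
v^2=t^3+u^3(t^2+t).
$$

\emph{Step 3.} Put $x=(t^2+t)u$ and $y=(t^2+t)v$. Then $K=k(t,x,y)$ and
$$
y^2=(t^2+t)^3u^3+(t^2+t)^2t^3=x^3+t^5+t^7.
$$
The polynomial $y^2+x^3+t^5+t^7$ is irreducible, so $K$ is the function field of $Y$.
\end{proof}

\subsection{The Weierstra\ss{} model}

The following is well known, compare fibration \#17 in \cite{ES}. For its proof we
need two entries from Artin's list \cite{Artin}: over an algebraically closed field of
characteristic two, the equations
\begin{equation}\label{eq:rdp}
\zeta^2=\xi^3+\eta^5\quadand\zeta^2=\xi\eta(\xi+\eta)
\end{equation}
define rational double points of types $E_8$ and $D_4$.

\begin{proposition}\label{prop:model}
The surface $Z$ is a supersingular K3 surface with $\sigma=1$.
\end{proposition}

\begin{proof}
We may extend the perfect ground field to $k^\alg$. The map $f$ is smooth along the
section at infinity. The partial derivatives of \eqref{eq:weierstrass} with respect
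to $x$ and $t$ are $x^2$ and $t^4(t+1)^2$. So $Y$ has exactly three singular points,
lying over $t=0,1,\infty$.

By Hensel's Lemma $t^5+t^7=\eta^5$ for a formal parameter $\eta$ at $t=0$. This gives
type $E_8$ over $t=0$, and by symmetry over $t=\infty$. Likewise
$$
(y+t^3+t^2)^2=x^3+t^4(t+1)^3=x^3+\tau^3
$$
for a formal parameter $\tau$ at $t=1$. The right side is a product of three pairwise
independent linear forms, so a linear substitution yields the second equation in
\eqref{eq:rdp}, and the type is $D_4$.

The gluing $x'=x/t^4$, $y'=y/t^6$ of Weierstra\ss{} cubics means that
$\omega_{Y/\PP^1}=f^*\O_{\PP^1}(2)$, and dually $R^1f_*\O_Y=\O_{\PP^1}(-2)$. Hence
$\omega_Y\simeq\O_Y$ and $H^1(Y,\O_Y)=0$. Both properties pass to the minimal
resolution of rational double points, so $Z$ is a K3 surface.

The section at infinity and a fiber have Gram matrix
$\left(\begin{smallmatrix}-2&1\\1&0\end{smallmatrix}\right)$. They are orthogonal to
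the twenty exceptional curves, which span the negative-definite lattice
$E_8\oplus E_8\oplus D_4$. Together these classes generate a sublattice of $\Pic(Z)$
of rank $22$ and discriminant $-4$. Thus $Z$ is supersingular, and the sublattice has
index one or two. Index two would make $\Pic(Z)$ even and unimodular of signature
$(1,21)$, which is impossible because $8\nmid 20$ (\cite{Serre}, Chapter V, \S2).
Hence the discriminant is $-4$, and $\sigma=1$.
\end{proof}

\subsection{Conclusion}\label{subsec:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:k3}]
By Proposition \ref{prop:birational} there is a smooth projective surface $W$ with
birational $k$-morphisms to $X$ and to $Z$. Both are sequences of blowing-ups of
closed points. By Propositions \ref{prop:flags} and \ref{prop:model}, each target
carries a nowhere vanishing $2$-form, whose pullback to $W$ vanishes exactly on the
contracted curves. Since $h^0(\omega_W)=1$, the two morphisms contract the same
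curves. Hence $X\simeq Z$ over $k$, and Proposition \ref{prop:model} gives the rest.
\end{proof}

\section{The twisted cases
\texorpdfstring{${}^2A_2$, ${}^2C_2$ and ${}^2G_2$}{2A2, 2C2 and 2G2}}
\label{sec:twisted}

\subsection{Statement of the structure result}

Now $\varphi$ interchanges $P_1$ and $P_2$. In suitable coordinates centered at the
base point, the induced map $P_i/B\ra P_j/B$ of projective lines is
$\lambda\mapsto\lambda^{q_i}$. We consider the following three isogenies:
$$
\begin{array}{lccccc}
\toprule
\text{type}&p&\varphi^2&(q_1,q_2)&N&g\\
\midrule
{}^2A_2&2&F^2&(2,2)&9&1\\
{}^2C_2&2&F&(2,1)&5&1\\
{}^2G_2&3&F&(3,1)&28&15\\
\bottomrule
\end{array}
$$
The last two columns record the facts in dimensions zero and one that we take from
the literature (\cite{DL}, \cite{Hansen92}): the fixed scheme $(G/B)^\varphi$ is
finite \'etale of degree $N$, and the $\bX(s_i)$ are smooth, geometrically connected
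curves of genus $g$. In type ${}^2G_2$ the curve $\bX(s_1)$ is the \emph{Ree curve},
with affine equations
$$
y^3-y=x(x^3-x)\quadand z^3-z=x(y^3-y).
$$
As in \cite{GS}, this is quoted from \cite{HKT}, Theorems 12.29 and 12.31. The
equations play no role below. Set
$$
X=\bX(s_1s_2),\qquad C=\bX(s_2),\qquad X'=\bX(s_2s_1),\qquad C'=\bX(s_1).
$$

\begin{theorem}\label{thm:twisted}
The following holds over $k=\FF_p$.
\begin{enumerate}
\item[(i)] In types ${}^2C_2$ and ${}^2G_2$ we have $X'\simeq\PP(\shF)$, where
$0\ra\O_{C'}\ra\shF\ra\omega_{C'}^{-1}\ra0$ is non-split.
\item[(ii)] In types ${}^2A_2$ and ${}^2C_2$ the curve $C$ is the elliptic curve $E$
given by $y^2+y=x^3$ and $y^2+y=x^3+x$, respectively. Moreover
$X\simeq\Sym^2_{E/k}\simeq\PP(\shE)$, where $0\ra\O_E\ra\shE\ra\O_E(e)\ra0$ is
non-split and $e$ is the origin.
\item[(iii)] In type ${}^2C_2$ we have $X'\simeq\Sym^2_{E/k}\times_EE^{(p)}$, formed
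with the addition map and the Verschiebung.
\end{enumerate}
\end{theorem}

The two $\Ext^1$-groups are one-dimensional, so $\shF$ and $\shE$ are unique up to
isomorphism. The proof is given in Section \ref{subsec:proof twisted}, after a general
lemma and a description of the rulings.

\subsection{Curves tangent to a ruling}

The construction in the next lemma is standard in the theory of opers in
characteristic $p$, compare \cite{JP}, Section 3. The degree obstruction to
connections goes back to Weil.

\begin{lemma}\label{lem:tangent}
Let $h\colon D'\ra D$ be a morphism of smooth, projective, geometrically connected
curves with $dh=0$. Let $\shE$ be locally free of rank two on $D$, let
$\iota\colon D'\ra\PP(\shE)$ be a closed embedding lifting $h$, and put
$\shL=\iota^*\O(1)$. Then there is an exact sequence
\begin{equation}\label{eq:extension}
0\lra\shL\otimes\omega_{D'}\lra h^*\shE\lra\shL\lra0.
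\end{equation}
If $p$ does not divide $\deg\shL$, the sequence does not split.
\end{lemma}

\begin{proof}
Let $\psi\colon h^*\shE\ra\shL$ be the quotient defining $\iota$. Since $dh=0$, there
is a connection $\nabla$ on $h^*\shE$ that annihilates the pullbacks of local sections
of $\shE$. The map
$$
\theta=(\psi\otimes\id)\circ\nabla\colon h^*\shE\lra\shL\otimes\omega_{D'}
$$
is $\O_{D'}$-linear on the kernel of $\psi$. Locally, choose a basis $e_0,e_1$ pulled
back from $\shE$ such that $\psi(e_0)$ generates $\shL$, and write
$\psi(e_1)=\xi\psi(e_0)$. The kernel is generated by $\xi e_0-e_1$, which $\theta$
sends to $\psi(e_0)\otimes d\xi$. The embedding $\iota$ is locally given by $(h,\xi)$,
and $dh=0$, so $d\xi$ has no zeros. Thus $\theta$ identifies the kernel with
$\shL\otimes\omega_{D'}$.

A splitting of $\psi$, composed with $\theta$, is a connection $\nabla'$ on $\shL$.
Take a rational section $\ell\neq0$ of $\shL$. Over $k^\alg$, the residue of the
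differential $\nabla'(\ell)/\ell$ at each point is the order of $\ell$ there. The
Residue Theorem then gives $\deg\shL\equiv0$ modulo $p$.
\end{proof}

\subsection{The rulings}

The rulings below are instances of Deligne--Lusztig reduction
(\cite{DL}, Theorem 1.6). In the Suzuki case, assertions (i) and (iii) also appear in
\cite{GS}, Section 8, where the same tangent vector is used for (i).

\begin{proposition}\label{prop:rulings}
In each of the three types, the following holds.
\begin{enumerate}
\item[(i)] The isogeny $\varphi$ induces a purely inseparable map $h\colon C'\ra C$ of
degree $p$.
\item[(ii)] The second projections are $\PP^1$-bundles $f\colon X\ra C$ and
$X'\ra C'$. There are a section $\Sigma\subset X$ and a closed embedding
$\iota\colon C'\ra X$ lifting $h$, with $\deg\iota^*\O_X(\Sigma)=N$.
\item[(iii)] If $q_2=1$, then $X'\simeq X\times_CC'$.
\end{enumerate}
\end{proposition}

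\begin{proof}
We repeatedly use that $\pi_i(\beta)=\pi_i(\beta')$ implies
$\pi_j(\varphi\beta)=\pi_j(\varphi\beta')$.

(i) The isogeny induces maps $C'\ra C\ra C'$, whose composition $\varphi^2$ is purely
inseparable of degree $q_1q_2$. If $q_i=p$, then $\varphi$ annihilates the tangent
line of $P_i/B$ at the base point. By \eqref{eq:definition} this line is then tangent
to $\bX(s_i)$, so $\varphi$ is not an isomorphism on $\bX(s_i)$. Hence the degree of
$\varphi$ on $\bX(s_i)$ is at least $q_i$ for both $i$, and equality follows.

(ii) We can rewrite \eqref{eq:definition} as
$$
\bX(s_is_j)=\{(\beta,\beta')\mid\pi_i(\beta)=\pi_i(\beta'),\ \beta'\in\bX(s_j)\}.
$$
This is the pullback of the $\PP^1$-bundle $\pi_i$ to $\bX(s_j)$. Put
$\Sigma=\{(\beta,\beta)\mid\beta\in C\}$ and $\iota(\beta)=(\beta,\varphi\beta)$.
Then $\iota^{-1}(\Sigma)$ is the fixed scheme $(G/B)^\varphi$, which has degree $N$.

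(iii) The map $\varphi\times\varphi\colon X'\ra X$ lies over $h$. On each geometric
fiber it is a translate of $P_2/B\ra P_1/B$, which is an isomorphism for $q_2=1$.
\end{proof}

\subsection{Proof of the structure result}\label{subsec:proof twisted}

\begin{proof}[Proof of Theorem \ref{thm:twisted}]
Put $\shE=f_*\O_X(\Sigma)$, so that $X=\PP(\shE)$ and $\O(1)=\O_X(\Sigma)$. In all
three types $N\equiv1$ modulo $p$. By Proposition \ref{prop:rulings} and Lemma
\ref{lem:tangent}, the sheaf $h^*\shE$ sits in a non-split sequence
\eqref{eq:extension} with $\deg\shL=N$. If $q_2=1$ we have $X'=\PP(h^*\shE)$, and
tensoring the sequence with $(\shL\otimes\omega_{C'})^{-1}$ proves (i).

Now let $p=2$ and $g=1$. The curve $C$ contains $(G/B)^\varphi$. In type ${}^2C_2$
this gives five rational points, the maximum allowed by Hasse's bound. In type
${}^2A_2$ it gives nine points over $\FF_4$. Since $|C(\FF_4)|=9-\tau^2$, where
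$\tau$ is the trace of Frobenius, we get $\tau=0$ and $|C(\FF_2)|=3$. Elliptic curves
over $\FF_2$ are determined by their number of rational points
(\cite{Husemoeller}, Chapter 3, Section 6). So for any choice of origin, $C$ is the
curve $E$ in (ii).

The sheaf $h^*\shE$ is an extension of $\shL$ by itself, and $\deg h=2$. Hence
$\shE$ has odd degree $N$, and its invertible subsheaves have degree at most $N/2$.
After a twist, $\deg\shE=1$ and all invertible subsheaves have degree $\leq0$.
Riemann--Roch provides a non-zero global section, which therefore has no zeros. We
obtain a sequence
$$
0\lra\O_C\lra\shE\lra\O_C(e)\lra0
$$
for some rational point $e$, which we take as origin. It does not split, again by the
bound on subsheaves.

The identification $\PP(\shE)\simeq\Sym^2_{E/k}$ is due to Atiyah \cite{Atiyah}. Over
$k$ it can be seen as follows. The addition map $\Sym^2_{E/k}\ra E$ is a
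$\PP^1$-bundle, and the divisors containing $e$ form a section $A$. The preimage of
$A$ in $E\times E$ is $e\times E+E\times e$, so $A$ has normal sheaf $\O_E(e)$. Thus
the bundle comes from an extension of $\O_E(e)$ by $\O_E$, namely the direct image of
$\O(A)$. A splitting would give a section of self-intersection $-1$, and its preimage
would be an effective divisor of negative square on an abelian surface. This is
impossible, and (ii) follows.

Finally, $E$ is supersingular, having an odd number of rational points. So the
Verschiebung $E^{(p)}\ra E$ is purely inseparable of degree two, as is $h$. Both are
therefore the normalization of $E$ in $k(E)^{1/2}$, and Proposition
\ref{prop:rulings}(iii) gives (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Artin}
M.\ Artin:
Coverings of the rational double points in characteristic $p$.
In: W.\ Baily, T.\ Shioda (eds.), Complex analysis and algebraic geometry, pp.\ 11--22.
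Iwanami Shoten, Tokyo, 1977.

\bibitem{Atiyah}
M.\ Atiyah:
Vector bundles over an elliptic curve.
Proc.\ London Math.\ Soc.\ 7 (1957), 414--452.

\bibitem{DL}
P.\ Deligne, G.\ Lusztig:
Representations of reductive groups over finite fields.
Ann.\ of Math.\ 103 (1976), 103--161.

\bibitem{DK}
I.\ Dolgachev, S.\ Kond\=o:
A supersingular K3 surface in characteristic 2 and the Leech lattice.
Int.\ Math.\ Res.\ Not.\ 2003, 1--23.

\bibitem{ES}
N.\ Elkies, M.\ Sch\"utt:
Genus 1 fibrations on the supersingular K3 surface in characteristic 2 with Artin
invariant 1.
Asian J.\ Math.\ 19 (2015), 555--581. \texttt{arXiv:1207.1239}.

\bibitem{GS}
U.\ G\"ortz, S.\ Schr\"oer:
Deligne--Lusztig varieties whose canonical divisors have negativity.
Preprint (2026), \texttt{arXiv:2605.02522}.

\bibitem{Hansen92}
J.\ Hansen:
Deligne--Lusztig varieties and group codes.
In: H.\ Stichtenoth, M.\ Tsfasman (eds.), Coding theory and algebraic geometry,
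pp.\ 63--81. Springer, Berlin, 1992.

\bibitem{Hansen99}
S.\ Hansen:
Canonical bundles of Deligne--Lusztig varieties.
Manuscripta Math.\ 98 (1999), 363--375.

\bibitem{Hartshorne}
R.\ Hartshorne:
Algebraic geometry.
Springer, Berlin, 1977.

\bibitem{HKT}
J.\ Hirschfeld, G.\ Korchm\'aros, F.\ Torres:
Algebraic curves over a finite field.
Princeton University Press, Princeton, NJ, 2008.

\bibitem{Husemoeller}
D.\ Husem\"oller:
Elliptic curves.
Springer, New York, 1987.

\bibitem{JP}
K.\ Joshi, C.\ Pauly:
Hitchin--Mochizuki morphism, opers and Frobenius-destabilized vector bundles over
curves.
Adv.\ Math.\ 274 (2015), 39--75. \texttt{arXiv:0912.3602}.

\bibitem{Rodier}
F.\ Rodier:
Nombre de points des surfaces de Deligne et Lusztig.
J.\ Algebra 227 (2000), 706--766.

\bibitem{Serre}
J.-P.\ Serre:
A course in arithmetic.
Springer, New York, 1973.

\end{thebibliography}
\end{document}
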